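# Creating a universe from weak radiation with a single healthy Galileon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubakov proposed that a Galileon violating the Null Energy Condition could be used to make a universe in the laboratory. His construction needs a second field, held in place by an external source, and describes the initial stage only. We construct a complete, exact solution of Einstein's equations with one scalar field and no source. It starts as arbitrarily weak radiation on a canonical Minkowski vacuum and produces an infinite universe that inflates at any prescribed rate. The solution is geodesically complete, and nowhere has ghosts, gradient instabilities or superluminal modes. In a second solution of the same theory, an extra pulse hides the new universe inside a black hole, and the outside world survives.

## 1 Introduction

Whether an inflating universe can be manufactured was asked soon after inflation was invented [1, 2]. For classical matter obeying the Null Energy Condition (NEC), Farhi and Guth showed that it cannot [2]. The anti-trapped surfaces of an inflating region imply a past singularity by Penrose's theorem [3]. This applies equally to recent numerical work on canonical inflatons in asymptotically flat space [4]. One may appeal to tunneling [5], or turn to Galileons, which can violate the NEC without an immediate instability [6, 7].

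Rubakov took the second route [8]. He placed a region undergoing Galilean Genesis inside a ball and arranged a healthy transition to the Minkowski vacuum outside. This required position-dependent couplings, supplied by another field and an external source. The evolution was followed approximately, up to the formation of a neck. Later work dealt with homogeneous transitions [9] and then found no-go theorems. A homogeneous Genesis stage of this kind ends in an instability or a singularity [10, 11]. Related theorems cover open universes [12] and classes of time-dependent spherical backgrounds [13]. To our knowledge, no healthy solution describing the whole process has been given.

Here we give one. Our idea is to replace Genesis by the interior of a bubble. A weak incoming wave ignites an exactly Lorentz-invariant bubble of an ordinary scalar field. The same field acquires a Galileon interaction only deep inside the bubble, where the no-go arguments do not apply.

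We couple Einstein gravity minimally to

$$
\mathcal L=F(\pi,X)+k(\pi)\,X\,\Box\pi ,\qquad X=(\partial\pi)^2 , \tag{1}
$$

with $F$ quadratic in $X$. Let $h(\tau)$, $\tau\ge0$, be any smooth function such that

$$
h_\infty=\lim_{\tau\to\infty}h>0,\qquad \dot h\le-\frac{c_h}{(1+\tau)^2}\quad\text{for some }c_h>0 . \tag{2}
$$

An example is $h=H_*(2+H_*\tau)/(1+H_*\tau)$, with $H_*$ as large as desired. Any finite stretch of positive Hubble history with $\dot h<0$ can be continued to such a function. We call a solution *healthy* if it has no ghost, gradient instability or superluminal mode at short wavelengths.

**Result A.** For every sufficiently small $\epsilon>0$ there are smooth $F$ and $k$ such that $\mathcal L=X/2$ for $\pi\le0$, and $\mathcal L=X/2-V(\pi)$ outside a finite interval of $\pi$. This theory has a smooth, spherically symmetric solution with the following properties.

1. It has an asymptotically flat Cauchy surface $\mathbb R^3$, at whose infinity $\pi$ tends to a negative constant. All causal geodesics are complete in both directions.
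2. To the past of this surface, the Misner–Sharp mass $m$ and the area radius $R$ obey $|2m/R|\le C\epsilon^2$, with $C$ independent of $\epsilon$ and $h$. In particular, no sphere there is trapped or anti-trapped.
3. To the future it contains an open Friedmann universe. After a finite time $\tau_f$ this universe is driven by a canonical field and has $H(\tau)=h(\tau-\tau_f)$.
4. It is healthy at every point.

In this solution the bubble wall accelerates forever and overtakes the surroundings. That can be prevented.

**Result B.** For any comoving radius $\chi_0$, the same theory has another smooth, globally hyperbolic, asymptotically flat solution. It is past complete, healthy everywhere, and obeys the same weak-field bound to the past of a Cauchy surface. Its future null infinity is complete. Behind an event horizon it contains the ball $\chi\le\chi_0$ of the same universe, for the whole infinite lifetime of that ball.

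In Result B we do not construct the part of the black hole interior where the confining pulse meets the bubble. That part lies in the past of neither the exterior nor the ball.

Several ingredients are borrowed. The bubble is that of Coleman and De Luccia [14], for a potential without a barrier [15]. Stable NEC violation on the branch we use, and the reconstruction of a Lagrangian from its solution, appear in the homogeneous models of [10, 16]. Bubbles with exotic matter or a postulated bounce were studied in [17, 18], and the classical ignition of bubbles in flat space in [19]. Building a regular past out of several characteristic problems is an idea of Dafermos [20]. What is new is the global solution that joins a weak-field past to a healthy inflating future.

Section 2 studies a canonical prototype and explains why it fails. Section 3 repairs its future. Section 4 builds the past, proves Result A, and then adds the black hole. Section 5 discusses what remains open.

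## 2 Prototype model

### 2.1 Preliminaries

The signature is mostly negative, and the reduced Planck mass is 1. The energy-momentum tensor of (1) is

$$
T_{\mu\nu}=2(F_X+k\Box\pi)\,\partial_\mu\pi\partial_\nu\pi-2\,\partial_{(\mu}\pi\,\partial_{\nu)}(kX)-g_{\mu\nu}\big[F-\partial\pi\cdot\partial(kX)\big].
$$

Gravitational waves are luminal. Once their mixing with the metric is removed, short scalar waves have the Lagrangian $Z^{\mu\nu}\partial_\mu\delta\pi\,\partial_\nu\delta\pi$ on any background, where

$$
Z^{\mu\nu}=(F_X+2k\Box\pi-k^2X^2)\,g^{\mu\nu}+2(F_{XX}+2k^2X-k')\,\partial^\mu\pi\partial^\nu\pi-2k\nabla^\mu\nabla^\nu\pi . \tag{3}
$$

These are eqs. (A.1) and (A.3) of [10], specialized to (1); see also [7]. A background is healthy if $Z^{\mu\nu}$ is Lorentzian and positive on all timelike covectors. Wherever the Lagrangian is canonical, $Z^{\mu\nu}=g^{\mu\nu}/2$, so every configuration is healthy there.

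Consider an open universe,

$$
ds^2=d\tau^2-a^2\big(d\chi^2+\sinh^2\!\chi\,d\omega^2\big),\qquad \pi=\pi(\tau),
$$

and define

$$
b=k\dot\pi^3,\qquad \Theta=H-b .
$$

The Einstein equations read

$$
\begin{aligned}
3H^2-\frac3{a^2}&=\rho=2XF_X-F-k'X^2+6Hb,\\
-2\dot H-3H^2+\frac1{a^2}&=p=F-2kX\ddot\pi-k'X^2 .
\end{aligned}\tag{4}
$$

For $\dot\pi\ne0$ they imply the scalar equation. In the comoving frame $Z^{\mu\nu}={\rm diag}(A,-B,-B,-B)$, with

$$
A=F_X+2XF_{XX}-2k'X+6Hk\dot\pi+3k^2X^2,\qquad B=F_X+2k\ddot\pi+4Hk\dot\pi-k^2X^2 . \tag{5}
$$

Health means $0<B\le A$. We eliminate $F_X$ by adding the two equations (4), and use $\dot b=k'X^2+3kX\ddot\pi$. This gives

$$
XB=S,\qquad S\equiv b\,\Theta-\dot\Theta-\frac1{a^2}. \tag{6}
$$

### 2.2 Minkowski vacuum and bubble solution

Fix a smooth function $j\ge0$ with $j(\psi)=0$ for $\psi\le0$ and $j(\psi)=1$ for $\psi\ge1/3$. The prototype is

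$$
\mathcal L=\frac X2-\epsilon^2U(\psi),\qquad \pi=\epsilon\psi,\qquad U(\psi)=-\int_0^\psi j . \tag{7}
$$

Each constant $\pi<0$ is a Poincaré-invariant vacuum with a free massless excitation. The parameter $\epsilon$ measures the strength of gravity.

Put $u=t-r$, $v=t+r$ and $s=uv$. We look for a solution $g_{\mu\nu}=\eta_{\mu\nu}/w(s)^2$, $\psi=\psi(s)$. The field equations become

$$
w''=\frac{\epsilon^2}2\,w\,\psi'^2,\qquad \Big(\frac{s^2\psi'}{w^2}\Big)'=\frac{s\,j(\psi)}{4w^4}, \tag{8}
$$

$$
12\,w'(sw'-w)=\epsilon^2\,(2sw^2\psi'^2+U). \tag{9}
$$

The constraint (9) is preserved by (8). We take $\psi(0)=w(0)=1$, and (9) then fixes $w'(0)$. The regular solution of the second equation in (8) obeys

$$
\psi'(s)=\frac{w(s)^2}4\int_0^1\frac{j(\psi(xs))}{w(xs)^4}\,x\,dx>0 .
$$

Iteration of this equation together with the first of (8) gives a smooth solution near $s=0$, depending smoothly on $\epsilon$. So the vertex and the light cone are regular.

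For $\epsilon=0$ we have $w=1$, and the solution $\Psi(s)$ exists for all $s$ because $j$ is bounded. It equals $1+s/8$ for $s\ge-16/3$. At smaller $s$ one has $s^2\Psi'\ge(16/3)^2/8$, so $\Psi$ falls to a limit $\Psi_\infty\le-1/3$. Once $\Psi$ is negative, $\Psi-\Psi_\infty$ is proportional to $1/|s|$.

For small $\epsilon$ the solution exists on any given compact interval of $s$ and is close to $(1,\Psi)$ there. To reach $s=-\infty$, start at a point where $\psi<0$. Beyond it $s^2\psi'/w^2=q$ is constant, and (9) reads

$$
6\,w'\,(w+|s|w')=\epsilon^2q^2w^6/|s|^3 .
$$

Both factors on the left are positive at the start, and so they remain positive. Hence $0<w'\le\epsilon^2q^2w^5/(6|s|^3)$. It follows that $w=1+O(\epsilon^2)$ uniformly, and that

$$
\psi-\psi_\infty=\frac{q\,w(-\infty)^2}{|s|}\Big[1+O\Big(\frac{\epsilon^2}{s^2}\Big)\Big],\qquad \psi_\infty\to\Psi_\infty\ \text{ as }\epsilon\to0 . \tag{10}
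$$

The vacuum outside the bubble is $\pi_\infty=\epsilon\psi_\infty\le-\epsilon/4$.

The area radius is $R=r/w$. The mass, defined by $1-2m/R=-(\partial R)^2$, is

$$
m=\tfrac16\,\epsilon^2R^3\,(2sw^2\psi'^2+U). \tag{11}
$$

The interior of the future light cone is an open universe, with $a=\sqrt s/w$ and $v=\sqrt s\,e^{\chi}$.

### 2.3 Obstructions to a simple completion

The prototype does not create an inflating universe. Its interior starts with $\rho<0$, and $\rho$ decreases during expansion. Also, the solution is symmetric in time, so its past is no better than its future.

Nor can we simply insert a Genesis stage. If $S>0$, eq. (6) gives

$$
\frac d{d\tau}\Big(\frac\Theta a\Big)<-\frac{\Theta^2}a . \tag{12}
$$

This is the inequality behind the no-go theorems [10–12]. It holds for any cubic Galileon, in flat as well as open universes. Genesis has $\Theta<0$, so by (12) it never reaches ordinary expansion, which has $\Theta=H>0$.

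On the branch $\Theta>0$ the difficulty lies in the past. If $a$ is bounded away from zero, (12) forces $a/\Theta$ to vanish at a finite earlier time. Inside a bubble, however, $a/\Theta\simeq\tau^2$ does vanish, on a regular light cone. The comoving lines all end at its vertex, where $a=0$. For the same reason they violate the lower bounds on the metric functions assumed in [13]. We may therefore use the branch $\Theta>0$.

## 3 Improved model

### 3.1 History of the interior

Let $s_1>0$ be a number to be fixed in Sec. 4.3. For small $\epsilon$, the prototype solution $(a_c,\pi_c)$ exists somewhat beyond $s=s_1+2$, with $H_c>0$ and $\dot\pi_c>0$. Let $\tau_1,\tau_2,\tau_3$ be the times at which $s=s_1,\ s_1+1,\ s_1+2$.

Extend $h$ to a short interval of negative argument, keeping $\dot h<0$. Choose $\tau_3<\tau_4<\tau_5<\tau_f$, with $\tau_f-\tau_4$ shorter than this interval. Take any smooth positive function $\Theta$ such that

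$$
\Theta=H_c\quad(\tau\le\tau_3),\qquad \Theta=h(\tau-\tau_f)\quad(\tau\ge\tau_4).
$$

Take $b=\Lambda\,b_0(\tau)$, where $b_0$ is smooth, positive on $(\tau_2,\tau_5)$ and zero elsewhere. Define $a$ by $\dot a=(\Theta+b)a$, with $a=a_c$ for $\tau\le\tau_2$.

For large $\Lambda$, the function $S$ of (6) is positive at all times. There are three intervals to check.

- For $\tau\le\tau_3$ we have $b\ge0$ and $a\ge a_c$. Hence $S\ge-\dot H_c-1/a_c^2=\dot\pi_c^2/2>0$.
- On $[\tau_3,\tau_4]$ the term $\Lambda b_0\Theta$ grows with $\Lambda$, while $\dot\Theta$ and $1/a^2$ stay bounded.
- For $\tau\ge\tau_4$ we have $a\ge a(\tau_4)\,e^{h_\infty(\tau-\tau_4)}$, and $a(\tau_4)\to\infty$ as $\Lambda\to\infty$. By (2) we can make $1/a^2\le|\dot\Theta|/2$. Then $S\ge|\dot\Theta|/2$.

The scale factor increases monotonically, and $H=h(\tau-\tau_f)$ for $\tau\ge\tau_f$. The remaining conformal time is finite. Thus the coordinate $s$, continued by $d\ln\sqrt s=d\tau/a$, tends to a finite value $s_{\max}$ as $\tau\to\infty$.

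### 3.2 Couplings and stability

Define the field by

$$
\dot\pi=\sqrt{2S},\qquad \pi=\pi_c\ \text{ for }\tau\le\tau_2 .
$$

At late times $\dot\pi\ge|\dot h|^{1/2}$, so $\pi\to\infty$ by (2). Every smooth function of $\tau\ge\tau_1$ is therefore a smooth function of $\pi$ on $[\pi_1,\infty)$, where $\pi_1=\pi_c(\tau_1)$. On this half-line we set

$$
k=b/\dot\pi^3,\qquad F=F_0+F_1\,(X-X_0)+F_2\,(X-X_0)^2,\qquad X_0=\dot\pi^2, \tag{13}
$$

$$
F_0=p+2kX_0\ddot\pi+k'X_0^2,\qquad X_0F_1=\tfrac12(\rho+p)+k'X_0^2+kX_0\ddot\pi-3Hb .
$$

Here $\rho$ and $p$ stand for the left-hand sides of (4). Both equations (4) then hold, whatever $F_2(\pi)$ is.

Outside $[\tau_2,\tau_5]$ we have $k=0$ and $F_1=1/2$, so $F=X/2-V(\pi)+F_2(X-X_0)^2$. For $\tau\le\tau_2$ this $V$ is the prototype potential. We take $F_2\ge0$, supported in $(\tau_1,\tau_f)$. Then (13) joins smoothly onto (7), which we keep for $\pi\le\pi_1$. The Lagrangian is canonical again for $\pi\ge\pi(\tau_f)$.

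By (6) and our choice of $\dot\pi$,

$$
\text{No gradient instability:}\qquad B=\tfrac12 .
$$

The function $F_2$ enters (5) only through the term $4X_0F_2$ in $A$. We choose $F_2$ so large on the compact interval $[\tau_2,\tau_5]$ that $A>1/2$ there. Elsewhere $A=1/2+4X_0F_2$. Thus

$$
\text{No ghost, no superluminality:}\qquad A\ge B>0 .
$$

Health extends to neighbouring backgrounds. On the support of $k$ the inequalities are strict, so they survive small changes of $\pi$ and its first two derivatives. Off this support $Z^{\mu\nu}=F_Xg^{\mu\nu}+4F_2\,\partial^\mu\pi\partial^\nu\pi$, which is healthy for all $X$ near $X_0$.

## 4 Creation scenario

We keep the bubble in the region $u\ge-1$ and replace everything earlier. The new part will have $\pi<\pi_1$, so it involves only the prototype (7).

### 4.1 Ignition without gravity

For $\epsilon=0$ the equation is $\Box\psi=j(\psi)$ in flat space. We prescribe the central value $c(t)$ of the field and integrate outwards:

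$$
r\,\psi^0(u,v)=\frac12\int_u^vc\,dt-\frac12\iint_{\Delta(u,v)}r\,j(\psi^0)\,dt\,dr,\qquad \Delta(u,v)=\{u\le u'\le v'\le v\}. \tag{14}
$$

After the integration variables are rescaled by $r$, this is a Volterra equation with a smooth, globally Lipschitz nonlinearity. It has a unique global solution, smooth and even in $r$. The value at $(u,v)$ depends only on the restriction of $c$ to $[u,v]$.

Take $c=\Psi(t^2)$ for $t\ge-2$, and $c=\Psi_\infty$ for $t\le-4$. Then

$$
\psi^0=\Psi(uv)\quad(u\ge-2),\qquad \psi^0=\Psi_\infty\quad(v\le-4). \tag{15}
$$

Let $Y=r(\psi^0-\Psi_\infty)$ and $Y_*=\sup_vY(-2,v)$, which is finite by Sec. 2.2. Since $j\ge0$, eq. (14) gives, for $u\le-2$,

$$
Y(u,v)\le Y_*+\frac12\int_u^{-2}(c-\Psi_\infty)\,dt\quad(v\ge-2),\qquad Y(u,v)\le\frac12\int_u^{v}(c-\Psi_\infty)\,dt\quad(v\le-2).
$$

We now give $c$ a dip. We require $c\le\Psi_\infty$ on $[-4,-3]$, and

$$
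\int_{-4}^{-3}(\Psi_\infty-c)\,dt\ge2Y_*+\int_{-3}^{-2}|c-\Psi_\infty|\,dt .
$$

It follows that

$$
Y\le0\quad(u\le-4),\qquad Y\le{\rm const}\quad(u\le-1). \tag{16}
$$

So $\psi^0$ is bounded above for $u\le0$. Also, there is a $v_0>0$ such that $\psi^0\le-1/6$ for $u\le-1$, $v\ge v_0$. This solution describes a free wave that comes in from infinity and leaves exactly the bubble behind.

### 4.2 The far zone

Where $\pi<0$ the field is massless. Write $ds^2=\Omega^2du\,dv-R^2d\omega^2$ and set

$$
\lambda=R_v,\qquad \nu=R_u,\qquad \mu=2m/R,\qquad W=R(\pi-\pi_\infty).
$$

Then $\Omega^2=-4\lambda\nu/(1-\mu)$, and the field equations are

$$
R_{uv}=\frac{2m\lambda\nu}{(1-\mu)R^2},\qquad W_{uv}=\frac{R_{uv}}R\,W,\qquad m_v=\frac{(1-\mu)R^2\pi_v^2}{4\lambda},\qquad m_u=\frac{(1-\mu)R^2\pi_u^2}{4\nu}. \tag{17}
$$

We need to solve them in a quadrant $u\le u_*$, $v\ge v_*$, which extends to spatial infinity. The data are $R$ and $W$ on the two boundary rays, and $m$ at the corner. One ray may be a finite segment. Suppose that $1/4\le\lambda\le1$ on the outgoing ray and $1/4\le-\nu\le1$ on the ingoing ray. Let a star mark values at the corner, and define

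$$
\alpha=\frac{|W_*|+\int|W_v|\,dv+\int|W_u|\,du}{R_*},\qquad \beta=\alpha^2+\frac{|m_*|+\int W_v^2\,dv+\int W_u^2\,du}{R_*},
$$

with the integrals taken along the rays.

*If $\beta$ is below a universal constant, a smooth solution exists in the whole quadrant. It obeys*

$$
|m|\le C\beta R_*,\qquad \Big|\ln\frac{\lambda(u,v)}{\lambda(u_*,v)}\Big|\le C\beta,\qquad |W_v(u,v)-W_v(u_*,v)|\le\frac{C\alpha\beta R_*^2}{R(u_*,v)^2}, \tag{18}
$$

*and the corresponding bounds with $u$ and $v$ interchanged. Consequently*

$$
|W(u,v)-W(u,v_*)-W(u_*,v)+W_*|\le C\alpha\beta R_* . \tag{19}
$$

To prove this, note that the usual characteristic iteration gives local existence for either direction of $u$. Assume that on some rectangle

$$
|W|\le2\alpha R_*,\qquad |m|\le C_0\beta R_*,\qquad \tfrac18\le\lambda,\,-\nu\le2 .
$$

Then $R\ge R_*$, and $|\mu|\le1/2$ for small $\beta$. The first two equations (17) give

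$$
|\partial_u\ln\lambda|\le CC_0\beta R_*\frac{|\nu|}{R^2},\qquad |\partial_uW_v|\le CC_0\alpha\beta R_*^2\frac{|\nu|}{R^3}.
$$

Integration in $u$ yields the last two bounds in (18), and the same argument applies in $v$. One more integration yields (19). These bounds improve the assumptions on $W$, $\lambda$ and $\nu$.

Next, $R\pi_v=W_v-\lambda W/R$, and likewise for $u$. Integrating the mass equations along the ingoing boundary and then in $v$, we get $|m|\le C_1\beta R_*$. For small $\beta$ the constant $C_1$ does not depend on $C_0$, so the choice $C_0=2C_1$ improves the last assumption. All the quantities in (17) thus stay bounded on every finite rectangle. Higher derivatives obey linear equations, and the solution continues to the whole quadrant.

### 4.3 Switching on gravity

We build the past in three steps. All limits are for $\epsilon\to0$.

**The strip $-8\le u\le-1$, $v\ge v_0$.** On $u=-1$ we use the bubble data. On $v=v_0$ we prescribe

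$$
R=r/w(uv_0),\qquad \pi/\epsilon=\psi^0(u,v_0)+\psi(uv_0)-\Psi(uv_0),
$$

which are the bubble data for $u\ge-2$. By (10), $W_v=O(\epsilon/v^2)$ on $u=-1$. Hence $\alpha=O(\epsilon)$ and $\beta=O(\epsilon^2)$, and Sec. 4.2 provides the solution.

In the strip $Y$ is a free wave, so it obeys (19) with zero right-hand side. Therefore $W/\epsilon\to Y$ and $\pi/\epsilon\to\psi^0\le-1/6$ uniformly. This justifies the use of the massless equations. By uniqueness, the solution coincides with the bubble for $u\ge-2$.

**The compact region.** The prototype bubble and the strip together cover the ball $u\ge-8$ of the surface $t=t_0\equiv(v_0-1)/2$. The equations for $(g,\psi)$,

$$
R_{\mu\nu}=\epsilon^2(\partial_\mu\psi\,\partial_\nu\psi-U g_{\mu\nu}),\qquad \Box\psi=j(\psi),
$$

depend smoothly on $\epsilon$. The data on the ball converge smoothly to those of $(\eta,\psi^0)$. By Cauchy stability [21], for small $\epsilon$ the backward evolution exists on the compact set $u\ge-7$, $t\le t_0$, and converges smoothly to $(\eta,\psi^0)$. We continue the null coordinates into this set with $u=v$ at the centre. By uniqueness, the solution agrees with the earlier pieces where they overlap.

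**The remote past.** By (15), $W=o(\epsilon)$ with all its derivatives on the segment $v=-4$, $u\ge-7$. We cut $W$ off smoothly between $u=-6$ and $u=-7$, and continue $R$ with $\nu$ close to $-1/2$. This gives data on the entire past light cone $v=-4$.

Inside the cone we use Theorem 1.1 of Luk, Oh and Yang [22], reversed in time. For our data it says the following. Let $\Phi=\partial W/\partial R$ on the cone have support in a fixed interval, and let $|\Phi|+|\partial_R\Phi|\le\eta$ with $\eta$ small enough. Then the massless solution exists throughout the interior and is past causally geodesically complete. Moreover, $\lambda$ and $-\nu$ are bounded below, $\mu<1/2$, and

$$
|\pi-\pi_\infty|+|W_u|+|W_v|\le C\eta .
$$

Here $\eta=o(\epsilon)$. So $\pi<0$ inside the cone, and (17) gives $\mu=O(\epsilon^2)$ there.

Outside the cone we apply Sec. 4.2 with the corner $(u_*,v_*)=(-5,-4)$, where $R_*\simeq1/2$. Again $\alpha=O(\epsilon)$ and $\beta=O(\epsilon^2)$. Equations (19) and (16) give

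$$
W(u,v)=\epsilon\,Y(-5,v)+o(\epsilon)\le o(\epsilon)
$$

uniformly in the quadrant. Since $R\ge R_*$ and $\pi_\infty\le-\epsilon/4$, we have $\pi<0$ here too.

Both new pieces agree with the previous solution for $-6\le u\le-5$. Across $v=-4$, the transverse derivatives on the two sides obey the same transport equations, and they agree near $u=-5$. So the pieces join smoothly.

It remains to fix $s_1$. We choose it so that

$$
1+s_1/8>2+\sup_{u\le0}\psi^0 ,
$$

and only then take $\epsilon$ small. This ensures $\pi<\pi_1$ throughout $u\le0$. The result is a smooth solution of the improved model on

$$
\mathcal M=\{u\le0\}\cup\{u>0,\ uv<s_{\max}\}.
$$

It is canonical outside the open universe, and Sec. 3.2 applies inside. So it is healthy everywhere.

### 4.4 Completeness

The coordinate $t$ increases along causal curves, and the only boundary at finite $(u,v)$ is $uv=s_{\max}$, in the future. Hence $t=0$ is a Cauchy surface. By (18) and (19) it is asymptotically flat, with mass $O(\epsilon^2)$ and $\pi-\pi_\infty=O(1/R)$. The estimates of Sec. 4.3 give $|\mu|\le C\epsilon^2$ for all $t\le0$.

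An inextendible causal geodesic leaves every compact set. If it enters $v<-4$ towards the past, it is complete by [22]. If it enters $u>0$ towards the future, it is in an open universe with increasing $a$. There the derivative of $\tau$ with respect to the affine parameter is bounded, so the geodesic is complete.

In every other case the geodesic eventually stays in $u\le0$, and $R\to\infty$ along it. Let $J$ be its angular momentum, and let $\sigma=1$ or $0$ for a timelike or null geodesic. With a dot now denoting the affine derivative, the canonical Einstein equations give

$$
\ddot R=-\frac R2\big(\pi_u^2\dot u^2+\pi_v^2\dot v^2\big)-\Big(\frac m{R^2}-\frac{RV}2\Big)\Big(\sigma+\frac{J^2}{R^2}\Big)+(1-\mu)\frac{J^2}{R^3}.
$$

For $u\le0$ and $R\ge1$, both $V$ and $m/R^3$ are bounded, by (11) and Sec. 4.3. Thus $\ddot R\le CR$, and $R$ cannot become infinite at finite affine parameter. This completes the proof of Result A.

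### 4.5 Confining the new universe

We keep the theory, and keep the solution for $v\le L$, where $L$ is large. Since $v=\sqrt s\,e^\chi$, this region contains the entire history of the ball

$$
\chi<\ln\big(L/\sqrt{s_{\max}}\big), \tag{20}
$$

which includes $\chi\le\chi_0$ for large $L$. We then send in a short pulse at $L<v<L+\delta$. The estimates below follow Christodoulou's analysis of collapse [23] and the redshift argument of Dafermos and Rodnianski [24]. We first fix a large number $N$, then take $L$ large, and finally take $\delta$ small. Constants $C$ do not depend on $L$ or $\delta$.

For $u\le-L$, $v\ge L$, the solution of Result A obeys

$$
|W|\le C,\qquad |W_u|\le C/u^2,\qquad |W_v|\le C/v^2,\qquad 0\le m\le C . \tag{21}
$$

The bounds on $W$ come from (18) and (19). The mass is nonnegative because it grows outwards from the centre along cones on which the field is massless. Also, $L/3\le R(-L,L)\le3L$.

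On the ray $u=u_2\equiv-NL$ we keep $R$ and add to $\pi$ a term $c_1\sqrt\delta\,p_0\big((v-L)/\delta\big)$. Here $p_0$ is a fixed bump supported in $(0,1)$. We choose $c_1$ so that

$$
m(u_2,L+\delta)=M\equiv2L .
$$

This constant stays bounded as $\delta\to0$. At later $v$ on the same ray, $M\le m\le M+C$.

For the corner $(u_2,L)$ we have $\alpha R_*\le C$ and $\beta=O(1/N)$. So Sec. 4.2 gives the solution for $u\le u_2$, with $|\pi-\pi_\infty|\le C/L$ and $\mu=O(1/N)$. Taking $N\ge\epsilon^{-2}$, we preserve the weak-field bound for $t\le u_2$. Past completeness follows as in Sec. 4.4.

Now evolve the massless equations forward in $u_2\le u\le-L$, $v\ge L$. The Raychaudhuri equation keeps $\nu$ negative. Let $\mathcal R$ be the region where $\lambda>0$. It is a past set, because $(R\lambda)_u=-\Omega^2/4$ and $\lambda/\Omega^2$ does not increase with $v$. Define

$$
\kappa=\frac\lambda{1-\mu},\qquad \theta=R\pi_v,\qquad z=\frac{R\pi_u}\nu .
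$$

In $\mathcal R$, eqs. (17) imply

$$
\kappa_u\le0,\qquad m_v=\frac{\theta^2}{4\kappa},\qquad m_u=\frac{(1-\mu)\nu z^2}4,\qquad z_v=-\frac\theta R-\frac{2m\kappa}{R^2}\,z . \tag{22}
$$

Hence $0\le m\le M+C$, $\lambda\le\kappa\le C$ and $R\ge L/3$ there.

*Inside the pulse*, the Cauchy–Schwarz inequality gives

$$
\int_L^{L+\delta}\frac{|\theta|}R\,dv\le\frac3L\Big(\int\frac{\theta^2}\kappa\,dv\Big)^{1/2}\Big(\int\kappa\,dv\Big)^{1/2}=O(\sqrt\delta).
$$

So across the pulse $\pi$ changes by $O(\sqrt\delta)$, $|z|$ grows by at most $O(\sqrt\delta)$, and $R$ changes by $O(\delta)$. By (21), both $|z|$ and $|\pi-\pi_\infty|$ are then at most $C/L$ within the pulse. Integrating $m_u$ along $v=L+\delta$ gives $m\ge M-C$.

If this ray stayed in $\mathcal R$ up to $u=-L$, we would find $2m\simeq4L>R$ there, which is impossible in $\mathcal R$. For a massless scalar, a first singularity cannot arise from $\mathcal R$ away from the centre [25]. The ray therefore meets a marginally trapped sphere at some $u<-L$.

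*After the pulse*, $|m-M|\le C$ throughout $\mathcal R$. Therefore $\int\theta^2dv/\kappa\le C$ and $R>2m\ge M$. We integrate the last equation in (22) and use

$$
\int^v\frac\kappa{R^2}\exp\Big(-\int_{v'}^v\frac{4m\kappa}{R^2}\,dv''\Big)dv'\le\frac1{4\min m}
$$

in the Cauchy–Schwarz inequality. This gives $|z|\le C/\sqrt L$.

Finally, we integrate $\pi_u=z\nu/R$ inwards from $u=u_2$. Where $R\ge8M$ we have $\mu\le1/2$, so (22) gives $\int z^2dR\le C$. By Cauchy–Schwarz, this part contributes at most $C/\sqrt L$. The range $M\le R\le8M$ contributes at most $\sup|z|\,\ln8$. Altogether,

$$
|\pi-\pi_\infty|\le C/\sqrt L\qquad\text{in }\mathcal R .
$$

For large $L$ this is below $\epsilon/4$. So $\pi<0$ in $\mathcal R$, and the massless evolution solves the full theory there.

We now invoke Theorem 1 of Dafermos [25]. Consider the maximal development of spherically symmetric Einstein–massless scalar data with a regular centre, bounded $m$ and $\nu<0$, and suppose that its future null infinity is nonempty. If the development contains a marginally trapped sphere, then future null infinity is complete.

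We apply this to the data on $t=u_2$. The exterior of the black hole is a region $u<u_H$, in which $\lambda>0$. The marginally trapped sphere found above shows that $u_H<-L$. The bounds just derived therefore hold in the whole exterior.

Take the union of this exterior with $\mathcal M\cap\{v<L\}$. It is a smooth solution, with Cauchy surface $t=u_2$, and it is healthy everywhere. The ball (20) lies at $u>0$, behind the horizon. This proves Result B.

## 5 Discussion

The Farhi–Guth obstacle can be overcome with a single cubic Galileon, without a singularity and without an unhealthy region at any time. Compared with [8], the second field, the external source and the quasi-homogeneous approximation are no longer needed. The evolution is followed from the infinite past, through the exit from NEC violation, to the infinite future. The obstruction found in [8] does not arise, since our Lagrangian is not dilatation invariant. The unit of length is arbitrary, so the curvature during the creation process can be kept far below the Planck scale.

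The result has limits. The Lagrangian and the incoming wave are both designed for the purpose. The vacuum is only metastable, because the potential has a negative region. Our stability criterion concerns short wavelengths on and near the solution; we have not proved nonlinear stability, nor addressed ultraviolet completion.

We have also not obtained geodesic completeness and a surviving exterior in one solution. Result A gives the first, and Result B the second. Combining them would require control of the region $u\ge u_H$, $v\ge L$, where the pulse crosses the NEC-violating layer inside the black hole. That problem remains open.

## References

[1] V. A. Berezin, V. A. Kuzmin and I. I. Tkachev, JETP Lett. **41**, 547 (1985).

[2] E. Farhi and A. H. Guth, Phys. Lett. B **183**, 149 (1987).

[3] R. Penrose, Phys. Rev. Lett. **14**, 57 (1965).

[4] S. E. Brady, T. W. Baumgarte and K. Clough, arXiv:2607.06441.

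[5] E. Farhi, A. H. Guth and J. Guven, Nucl. Phys. B **339**, 417 (1990).

[6] P. Creminelli, A. Nicolis and E. Trincherini, arXiv:1007.0027.

[7] C. Deffayet, O. Pujolas, I. Sawicki and A. Vikman, arXiv:1008.0048; T. Kobayashi, M. Yamaguchi and J. Yokoyama, arXiv:1008.0603.

[8] V. A. Rubakov, arXiv:1305.2614.

[9] B. Elder, A. Joyce and J. Khoury, arXiv:1311.5889.

[10] M. Libanov, S. Mironov and V. Rubakov, arXiv:1605.05992.

[11] T. Kobayashi, arXiv:1606.05831.

[12] S. Akama and T. Kobayashi, arXiv:1810.01863.

[13] S. Mironov and M. Sharov, arXiv:2411.05416.

[14] S. Coleman and F. De Luccia, Phys. Rev. D **21**, 3305 (1980).

[15] K. Lee and E. J. Weinberg, Nucl. Phys. B **267**, 181 (1986).

[16] L. Alberte, P. Creminelli, A. Khmelnitsky, D. Pirtskhalava and E. Trincherini, arXiv:1608.05715.

[17] K. Marvel and D. Wesley, arXiv:0808.3186.

[18] J. Garriga, A. Vilenkin and J. Zhang, arXiv:1309.2847.

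[19] S. V. Demidov and D. G. Levkov, arXiv:1103.2133; A. Strumia, arXiv:2301.03620.

[20] M. Dafermos, arXiv:gr-qc/0310040.

[21] H. Ringström, *The Cauchy Problem in General Relativity* (EMS, 2009).

[22] J. Luk, S.-J. Oh and S. Yang, arXiv:1605.03893.

[23] D. Christodoulou, Commun. Pure Appl. Math. **44**, 339 (1991).

[24] M. Dafermos and I. Rodnianski, arXiv:gr-qc/0309115.

[25] M. Dafermos, arXiv:gr-qc/0403032; for the extension principle, arXiv:gr-qc/0403033.
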